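\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Li}{Li}
\title{Multiple zeta values and multiple Ap\'ery-like sums\\ with entries $1$, $2$, $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akhilesh showed that multiple zeta values are linear combinations of multiple Ap\'ery-like sums. He conjectured that the entries $1,2,3$ suffice, with a precise bound on the number of odd entries. We prove this conjecture in all weights, and in a stronger form: two consecutive entries equal to $1$ are never needed. The remaining sums are motivically independent, so the motivic expansion is unique and has the least possible number of odd entries. We also prove that the $2^{k-2}$ admissible Ap\'ery-like sums of weight $k$ span a space of dimension $O(1.84^k)$, and we determine its motivic dimension to within four per cent in every weight.
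\end{abstract}

\section*{Introduction}

For a sequence $\ba=(a_1,\ldots,a_r)$ of positive integers with $a_1\geqslant2$, consider the multiple zeta value and the multiple Ap\'ery-like sum
\[
\zeta(\ba)=\sum_{n_1>\cdots>n_r>0}\frac1{n_1^{a_1}\cdots n_r^{a_r}},\qquad
\sigma(\ba)=\sum_{n_1>\cdots>n_r>0}\binom{2n_1}{n_1}^{-1}\frac1{n_1^{a_1}\cdots n_r^{a_r}}.
\]
The main theorem of Akhilesh's paper \cite{A} expresses each $\zeta(\ba)$ as a $\Z$-linear combination of sums $\sigma(\bb)$ of the same weight.

By Brown's theorem \cite{B}, the $\zeta(\ba)$ with entries in $\{2,3\}$ span all multiple zeta values over $\Q$. If such an $\ba$ has $s$ entries equal to $3$, the sequences $\bb$ in Akhilesh's formula have entries at most $5$, and at most $s$ odd entries. Conjecture~1 of \cite[Section 4.3]{A} asserts that, with rational coefficients, one can take the entries in $\{1,2,3\}$ and keep the bound $s$. It is proved there for $s\leqslant1$ and tested numerically up to weight $12$. We know of no later progress on it.

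Call $\bb$ \emph{reduced} if it is a concatenation of the four blocks
\[
(2),\qquad(3),\qquad(2,1),\qquad(3,1).
\]
We prove in Section \ref{exist} the following statement, which contains the conjecture.
\begin{quote}\itshape
Let $\ba$ have weight $k$ and depth $r$, with $h$ entries $\geqslant2$. Then $\zeta(\ba)$ is a $\Q$-linear combination of sums $\sigma(\bb)$, where $\bb$ is reduced of weight $k$ and has at most $\min(r,\,k-r,\,k-2h)$ odd entries.
\end{quote}

As suggested in \cite{A}, the proof goes through motivic versions $\sigma^\mm(\bb)$ of the sums. In Section \ref{unique} we show that the reduced ones are linearly independent. Thus a motivic multiple zeta value has exactly one reduced expansion. The largest number of odd entries in it equals the unipotency degree of that value, and no motivic expansion with entries in $\{1,2,3\}$ does better. None of the four blocks can be dropped from the motivic statement (Section \ref{examples}).

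In Section \ref{relations} we turn to the relations among the Ap\'ery-like sums themselves. We prove that the $\sigma(\bb)$ of weight $k$ span a space of dimension at most $U_k$, where
\begin{equation}\label{U}
\sum_{k\geqslant0}U_kt^k=\frac{1-t-t^4-t^6}{1-t-t^2-t^3}.
\end{equation}
The motivic dimension equals $U_k$ for $k\leqslant7$ and always lies between $\frac{24}{25}U_k$ and $U_k$. We do not determine it exactly for $k\geqslant8$.

The connection between inverse binomial sums and polylogarithms at third or sixth roots of unity is well established: see \cite{BBK,KWY,XZ}, and \cite{SZ} for recent results. Our starting point is an integral formula of \cite{A}, whose three differential forms also occur in the work of Hirose and Sato \cite{HS}. The method of filtering words by a level and reducing the graded Galois action modulo a prime is due to Deligne \cite{D} and Brown \cite{B}, and Glanois \cite{G} applied it to Galois descent. The case $s=1$ in \cite{A} also rests on a $2$-adic determinant. What we add is the Galois stability of the relevant spaces of words (Section \ref{stable}) and two triangularity results valid in every level, one modulo $2$ and one modulo $3$ (Section \ref{triangular}).

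\section{Multiple Ap\'ery-like sums as iterated integrals}

\subsection{Compositions}

We use the terminology of \cite{A}. A \emph{composition} $\bb=(b_1,\ldots,b_r)$ is a finite sequence of positive integers. It has \emph{depth} $r$ and \emph{weight} $b_1+\cdots+b_r$, and its \emph{height} is the number of entries $\geqslant2$. It is \emph{admissible} unless its first entry is $1$. Its \emph{binary word} is $0^{b_1-1}1\cdots0^{b_r-1}1$. We put $\zeta(\varnothing)=\sigma(\varnothing)=1$.

The reduced compositions are the admissible ones whose binary word contains neither $000$ nor $111$.

\subsection{Allowed, convergent and reduced words}\label{words}

Consider words in three letters $c_0,c_1,d$. The \emph{weight} of a word is its length, and its \emph{level} is the number of its letters other than $d$. Its \emph{parity} is that of the number of its letters $d$, and we speak accordingly of even and odd words. A word is called
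\begin{itemize}
\item \emph{allowed} if, for every occurrence of a letter $c_\varepsilon$, the number of letters $d$ to its right is congruent to $\varepsilon$ modulo $2$;
\item \emph{convergent} if it is allowed and does not end in $c_0$;
\item \emph{reduced} if it is convergent and contains neither $c_0c_0$ nor $c_1c_1$.
\end{itemize}
An allowed word contains neither $c_0c_1$ nor $c_1c_0$, and does not end in $c_1$. An even allowed word does not begin with $c_1$.

Let $\bb$ have binary word $\varepsilon_1\cdots\varepsilon_k$, and put $\varepsilon_{k+1}=0$. Define $w(\bb)=x_1\cdots x_k$, where $x_i=c_\varepsilon$ if $\varepsilon_i=\varepsilon_{i+1}=\varepsilon$, and $x_i=d$ otherwise. For instance $w(2)=dd$, $w(3)=c_0dd$ and $w(2,1)=dc_1d$.

Since $\varepsilon_i$ is the parity of $x_i\cdots x_k$, the map $w$ is a bijection from compositions to convergent words. Admissible compositions correspond to even convergent words, and reduced compositions to even reduced words. If $\bb$ is admissible of weight $k$ and height $h$, the level of $w(\bb)$ is $k-2h$. When the entries of $\bb$ are at most $3$, this is the number of odd entries.

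\subsection{The integral formula}\label{integral}

Put $\rho=e^{i\pi/3}$. Attach to $c_0$, $c_1$, $d$ respectively the forms
\begin{equation}\label{forms}
\frac{\mathrm dz}{z-1}-\frac{\mathrm dz}{2z},\qquad
\frac{\mathrm dz}{z+1}-\frac{\mathrm dz}{2z},\qquad
\frac{\mathrm dz}{z}.
\end{equation}
For a convergent word $w$, let $I(w)$ be the corresponding iterated integral along the arc $z=e^{2it}$, $0\leqslant t\leqslant\pi/6$, from $1$ to $\rho$. The leftmost letter gives the outermost integration. On this arc the forms are $\cot t\,\mathrm dt$, $-\tan t\,\mathrm dt$ and $2i\,\mathrm dt$. Hence $I(w)$ is real for even $w$ and purely imaginary for odd $w$.

For admissible $\bb$ with binary word $\varepsilon_1\cdots\varepsilon_k$, Corollary 1 of \cite[Section 2.6]{A} states that
\[
\sigma(\bb)=2^k\int_{\pi/6>t_1>\cdots>t_k>0}\ \prod_{i=1}^{k-1}(\tan t_i)^{\varepsilon_i+\varepsilon_{i+1}-1}\ \mathrm dt_1\cdots\mathrm dt_k .
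\]
If $\bb$ has depth $r$ and height $h$, then $w(\bb)$ has $2h$ letters $d$ and $r-h$ letters $c_1$. Therefore
\begin{equation}\label{sigma}
\sigma(\bb)=(-1)^r\,2^{k-2h}\,I(w(\bb)).
\end{equation}

\section{Motivic multiple Ap\'ery-like sums}

\subsection{Motivic periods}\label{periods}

This subsection and the next recall the facts that we take from Deligne and Goncharov \cite{DG}; see also \cite[Sections 2 and 3]{G}.

Let $\PP=\bigoplus_k\PP_k$ be the $\Q$-algebra of motivic periods of mixed Tate motives over $\Z[\rho,1/6]$, relative to the canonical and Betti fibre functors. It is graded by the weight and has a period homomorphism to $\mathbf C$. Let $\uu=\bigoplus_{n\geqslant1}\uu_n$ be the graded Lie algebra of the unipotent part of the motivic Galois group. An element $g\in\uu_n$ acts on $\PP$ by a derivation $\partial_g$ which lowers the weight by $n$.

\smallskip
(P1) The elements of $\PP_k$ killed by all $\partial_g$ are the rational multiples of $((2\pi i)^\mm)^k$.

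\smallskip
(P2) The degree $n$ part of $\uu/[\uu,\uu]$ is dual to $\mathrm{Ext}^1(\Q(0),\Q(n))$. This space has dimension $1$ for $n\geqslant2$. For $n=1$ it is $\Z[\rho,1/6]^\times\otimes\Q$, with basis $2$, $1+\rho$. Homogeneous lifts of a basis of $\uu/[\uu,\uu]$ generate $\uu$ \cite[2.1--2.3]{DG}.

\smallskip
(P3) For $g\in\uu_{m+1}$ and $\xi^6=1$, the number $\ell_g(\xi)=\partial_g\Li^\mm_{m+1}(\xi)$ is rational and depends only on $g$ modulo $[\uu,\uu]$. For $m\geqslant1$, the linear form $g\mapsto\ell_g(-\rho)$ is non-zero, and
\begin{equation}\label{distr}
\ell_g(\xi^{-1})=(-1)^m\ell_g(\xi),\qquad
\ell_g(\xi^N)=N^m\sum_{\eta^N=1}\ell_g(\eta\xi)\quad(N=2,3)
\end{equation}
\cite[Section 6]{DG}. For $m=0$ we have $\ell_g(1)=0$, and $\ell_g(\xi)=-\partial_g\log^\mm(1-\xi)$ when $\xi\neq1$.

\smallskip
We say that $x\in\PP$ has \emph{unipotency degree} $\leqslant s$ if every product of $s+1$ derivations $\partial_g$ kills $x$. It is enough to test this on generators of $\uu$.

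\subsection{The Galois action on paths}\label{paths}

On $\mathbf P^1-\{0,1,-1,\infty\}$ we use the base points $\rho,\bar\rho$ and the tangential base points $0,1,-1$. The tangent vectors are $\pm1$; their signs do not affect the motives below. Let $A=\Q\langle E_0,E_1,E_{-1}\rangle$, where $E_x$ is dual to $\mathrm dz/(z-x)$.

By \cite[Sections 4 and 5]{DG}, the paths from $x$ to $y$ define a pro-object of the category above. Its canonical realisation is the completion of a copy $A_{y,x}$ of $A$, and composition of paths $A_{z,y}\times A_{y,x}\to A_{z,x}$ is the product of $A$. The following properties hold.

\smallskip
(G1) The Lie algebra $\uu$ acts on each $A_{y,x}$, and satisfies the Leibniz rule for composition. It kills $E_x\in A_{x,x}$ for $x=0,\pm1$. For $g\in\uu_n$, the image $\psi_{y,x}(g)$ of $1\in A_{y,x}$ is a homogeneous Lie polynomial of degree $n$.

\smallskip
(G2) The generating series of the regularised iterated integrals along a path from $x$ to $y$ lifts to a group-like series $\Phi_{y,x}$ with coefficients in $\PP$. We have $\partial_g\Phi_{y,x}=g(\Phi_{y,x})$, where $\partial_g$ acts on coefficients and $g$ on words. (This fixes our sign convention for $\partial_g$.)

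\smallskip
(G3) The construction is functorial. In particular the inversion $z\mapsto1/z$ gives $\uu$-equivariant maps $\iota:A_{y,x}\to A_{1/y,1/x}$ for $x,y\neq0$. The conjugation of $\Q(\rho)$ gives a graded involution $g\mapsto\bar g$ of $\uu$ with $\psi_{y,x}(\bar g)=\psi_{\bar y,\bar x}(g)$.

\smallskip
Write $\psi_y=\psi_{y,0}(g)$. Factoring paths through $0$, we deduce from (G1) that $g$ acts on $A_{y,x}$ by
\begin{equation}\label{action}
g(u)=\psi_yu+D(u)-u\psi_x,
\end{equation}
where $D$ is the derivation of $A$ with $D(E_0)=0$ and $D(E_{\pm1})=[E_{\pm1},\psi_{\pm1}]$.

The generators of $A$ dual to the forms \eqref{forms} are
\[
c_0=E_1,\qquad c_1=E_{-1},\qquad d=E_0+\tfrac12(E_1+E_{-1}).
\]
The inversion fixes the first two forms and changes the sign of the third. So $\iota$ is $+1$ on the span $A^0$ of the even words and $-1$ on the span $A^1$ of the odd words. Superscripts denoting parity are always read modulo $2$.

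\subsection{A choice of generators}\label{generators}

For $x=\pm1$ and $y\neq0$, the coefficient of $E_0^mE_x$ in the series of iterated integrals from $0$ to $y$ is $-\Li_{m+1}(y/x)$. The coefficient of $E_0$ is the logarithm of a root of unity, whose motivic lift is killed by $\uu$. Since $\psi_y$ is a Lie polynomial, we get for $g\in\uu_{m+1}$
\begin{equation}\label{depthone}
\psi_y\equiv-\ad_d^m\bigl(\ell_g(y)\,c_0+\ell_g(-y)\,c_1\bigr).
\end{equation}
Here and in \eqref{psi}, the congruence is modulo words of level $\geqslant2$. It is an equality when $m=0$.

For $m\geqslant1$, choose $g\in\uu_{m+1}$ with $\ell_g(-\rho)=-1$, and put $g_m=\frac12(g+(-1)^m\bar g)$. By (G3) and \eqref{distr},
\[
\ell_{g_m}(-\rho)=-1,\qquad \bar g_m=(-1)^mg_m .
\]
In particular $\psi_{\pm1}(g_m)=0$ for odd $m$. Put
\[
\lambda_m=1-(-2)^{-m},\qquad
\mu_m=\begin{cases}2\cdot3^m/(3^m-1)&\text{if $m\geqslant2$ is even},\\0&\text{if $m$ is odd or $m=0$}.\end{cases}
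\]
As $\rho^2=(-\rho)^{-1}$, the relations \eqref{distr} give $\ell_{g_m}(\rho)=\lambda_m$, $\ell_{g_m}(1)=\mu_m$ and $\ell_{g_m}(-1)=-\lambda_m\mu_m$. With
\[
P_m=\ad_d^m(c_1-\lambda_mc_0),\qquad Q_m=\ad_d^m(c_0-\lambda_mc_1),
\]
formula \eqref{depthone} becomes
\begin{equation}\label{psi}
\psi_\rho(g_m)\equiv P_m,\qquad\psi_{-1}(g_m)\equiv-\mu_mP_m,\qquad\psi_1(g_m)\equiv-\mu_mQ_m .
\end{equation}

In degree $1$ we have $\ell_g(\rho)=0$, because $1-\rho$ is a root of unity. By (P2), $\uu_1$ has a basis $g_0,g_*$ for which
\begin{equation}\label{degone}
(\psi_\rho,\psi_1,\psi_{-1})=(c_1,0,0)\ \text{ for }g_0,\qquad
(\psi_\rho,\psi_1,\psi_{-1})=(0,c_1,c_0)\ \text{ for }g_* .
\end{equation}
Thus \eqref{psi} also holds for $m=0$. The elements $g_*,g_0,g_1,\ldots$ generate $\uu$. We write $\partial_*,\partial_0,\partial_1,\ldots$ for their derivations. Note that $\partial_m$ lowers the weight by $m+1$.

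\subsection{Motivic multiple zeta values}

Let $\ZZ\subset\PP$ be the span of the coefficients of the words in $E_0,E_1$ in the series $\Phi_{1,0}$ of the straight path. It is a graded subalgebra, and its periods are real. For $\ba$ admissible of depth $r$ with binary word $\varepsilon_1\cdots\varepsilon_k$, let $\zeta^\mm(\ba)$ be $(-1)^r$ times the coefficient of $E_{\varepsilon_1}\cdots E_{\varepsilon_k}$. Its period is $\zeta(\ba)$.

The next lemma is known (see \cite{B,K}). We include the short proof.

\begin{lem}\label{mzv}
The space $\ZZ$ is stable under $\uu$, and is killed by $\partial_*$, by $\partial_0$ and by the $\partial_m$ with $m$ odd. If $\ba$ is admissible of weight $k$, depth $r$ and height $h$, then $\zeta^\mm(\ba)$ has unipotency degree at most $\min(r,k-r,k-2h)$.
\end{lem}

The action \eqref{action} on $A_{1,0}$ passes to the quotient by $E_{-1}$. Let $\psi$ be the image of $\psi_1$ in this quotient. Border a binary word $u$ as $1u0$. Then $g(u)$ is the sum, over the pairs $(\varepsilon,\varepsilon')$ of adjacent letters of $1u0$, of $\varepsilon-\varepsilon'$ times the result of inserting $\psi$ at that place in $u$.

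We have $\psi=0$ for $g_*$, for $g_0$ and for $g_m$ with $m$ odd. For the other generators, $\psi$ is a Lie polynomial of odd degree $\geqslant3$. Each of its monomials contains both letters. Inserted between two different letters, such a monomial also creates a pair of equal adjacent letters, since its length is odd. So every word of $g(u)$ has more letters $1$, more letters $0$, and (after bordering) more pairs of equal adjacent letters than $u$. For the binary word of $\ba$ these three numbers are $r$, $k-r$ and $k-2h$. The lemma follows by (G2).\qed

\subsection{Stability of the spaces of convergent and reduced words}\label{stable}

From now on $\uu$ acts on $A=A_{\rho,1}$, and words are words in $c_0,c_1,d$. The span of the words that are not allowed is
\[
J=Ac_0A^1+Ac_1A^0 .
\]

\begin{prop}\label{stab}
The subspaces $J$, $Ac_0$, $Ac_0^2A$ and $Ac_1^2A$ are stable under $\uu$. Moreover $g_m(A^\varepsilon)\subset A^{\varepsilon+m}$ and $g_*(A)\subset J$.
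\end{prop}

By (G1), $g(u)=\psi_{\rho,1}(g)u+D'(u)$, where $D'$ is the derivation by which $g$ acts on $A_{1,1}$, and
\[
D'(c_0)=0,\qquad D'(c_1)=[c_1,\psi_{-1,1}(g)].
\]
The inversion fixes $1$ and $-1$. So by (G3), $D'$ preserves parity and $\psi_{-1,1}(g)$ is even. Since also $D'(c_1^2)=[c_1^2,\psi_{-1,1}(g)]$, the derivation $D'$ preserves the four subspaces. They are left ideals, hence $g$ preserves them too.

Next, $\iota\psi_{\rho,1}(g)=\psi_{\bar\rho,1}(g)=\psi_{\rho,1}(\bar g)$. Thus $\psi_{\rho,1}(g_m)$ has parity $m$ for $m\geqslant1$. For $m=0$ we have $g_0(u)=c_1u$ by \eqref{degone}. This proves the assertion on parity.

Finally $g_*(u)=D(u)-uc_1$, where $D(c_0)=-D(c_1)=[c_0,c_1]$ and $D(d)=0$. Every word of $g_*(u)$ therefore contains $c_0c_1$ or $c_1c_0$, or ends in $c_1$. So it is not allowed.\qed

\medskip
Let $V$ be the $\Q$-vector space with basis the convergent words, and let $R\subset V$ be the span of the reduced words. They are the graded duals of the $\uu$-modules
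\[
M=A/(J+Ac_0),\qquad M_{\rm red}=A/(J+Ac_0+Ac_0^2A+Ac_1^2A).
\]
We write $\partial_g$ also for the transpose of $g$ on $V$. It preserves $R$. A subscript $k$ denotes the part of weight $k$, and $F_s$ the span of the words of level $\leqslant s$.

For a convergent word $w$, let $I^\mm(w)$ be the coefficient of $w$ in the series $\Phi_{\rho,1}$ of a path following the arc of Section \ref{integral}. Its period is $I(w)$. By (G2), the linear map $I^\mm:V\to\PP$ commutes with all $\partial_g$. In view of \eqref{sigma}, we define the \emph{motivic multiple Ap\'ery-like sum} of an admissible composition by
\[
\sigma^\mm(\bb)=(-1)^r\,2^{k-2h}\,I^\mm(w(\bb)).
\]
We shall use the following facts:
\begin{equation}\label{facts}
\partial_*V=0,\qquad\partial_0V^0=0,\qquad\partial_mV^\varepsilon\subset V^{\varepsilon+m},\qquad
I^\mm(d^k)=\frac{((2\pi i)^\mm)^k}{6^k\,k!}.
\end{equation}
The second holds because an even allowed word does not begin with $c_1$.

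\subsection{The leading term of the action}

By \eqref{action} and \eqref{psi}, $g_m$ raises the level by at least $1$. Note that $D(d)=\frac12D(c_0+c_1)$ involves only words of level $\geqslant2$. So the part of $g_m$ that raises the level by exactly $1$ is
\begin{equation}\label{gamma}
\gamma_m(u)=P_mu+\mu_m\bigl(\Delta_m(u)+uQ_m\bigr),
\end{equation}
where $\Delta_m$ is the derivation given by
\[
\Delta_m(d)=0,\qquad\Delta_m(c_0)=[Q_m,c_0],\qquad\Delta_m(c_1)=[P_m,c_1].
\]
The operator $\gamma_m$ acts on $A/J$, on $M$ and on $M_{\rm red}$. Each of these spaces has a basis of words, and one computes in it by discarding the other words.

\section{Two triangularity results}\label{triangular}

We denote by $v_p$ the $p$-adic valuation. For $m\geqslant1$,
\begin{equation}\label{vl}
v_2(\lambda_m)=-m,\qquad v_3(\lambda_m)=1+v_3(m).
\end{equation}
For even $m\geqslant2$ we have $v_2(3^m-1)=v_2(m)+2$, hence
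\begin{equation}\label{vm}
v_2(m\mu_m)=-1,\qquad v_3(\mu_m)=m .
\end{equation}
The maps considered below are graded for the weight, so all matrices are finite.

\subsection{Even words, modulo $2$}

\begin{prop}\label{two}
Let $N$ be $M$ or $M_{\rm red}$. The map
\[
\Gamma^0:\bigoplus_{m\geqslant1}N^{m}\longrightarrow N^0,\qquad(u_m)\longmapsto\sum_m\gamma_m(u_m),
\]
is injective. For $N=M_{\rm red}$, its image is the span of the even reduced words of positive level.
\end{prop}

Let $u$ be a basis word of $N$ of parity $m$. We proceed in four steps.

\medskip\noindent
Step 1: \emph{Reduction modulo $2$.}

Put $\gamma'_m=\gamma_m/\lambda_m$ for odd $m$, and $\gamma'_m=\gamma_m/(m\lambda_m\mu_m)$ for even $m$.

For odd $m$ we have $\mu_m=0$. By \eqref{vl}, $\gamma'_m(u)$ is $2$-integral and
\begin{equation}\label{oddm}
\gamma'_m(u)\equiv\sum_{i\ \rm even}\binom mi\,d^ic_0d^{m-i}u\pmod2 ,
\end{equation}
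because the terms with odd $i$ are not allowed.

Let $m$ be even. The term $P_mu/(m\lambda_m\mu_m)$ is $0$ modulo $2$, since $P_m/\lambda_m$ is $2$-integral and $v_2(m\mu_m)=-1$. Furthermore
\[
\frac{Q_m}{m\lambda_m}=\frac{\ad_d^m(c_0)}{m\lambda_m}-\frac{\ad_d^m(c_1)}m,\qquad
\frac{P_m}{m\lambda_m}=\frac{\ad_d^m(c_1)}{m\lambda_m}-\frac{\ad_d^m(c_0)}m .
\]
The first term of each right-hand side is $0$ modulo $2$, as $m-v_2(m)\geqslant1$.

In $\Delta_m(u)+uQ_m$, the polynomial $Q_m$ is inserted next to a letter $c_0$ or at the right end, hence at a place with an even number of letters $d$ to its right. The polynomial $P_m$ is inserted next to a letter $c_1$, where that number is odd. So the monomials $d^ic_1d^{m-i}$ of $Q_m$ and $d^ic_0d^{m-i}$ of $P_m$ give allowed words only for odd $i$. For such $i$, the number $\frac1m\binom mi=\frac1i\binom{m-1}{i-1}$ is $2$-integral. Put
\[
\Theta_\varepsilon=\sum_{i\ \rm odd}\binom{m-1}{i-1}d^ic_\varepsilon d^{m-i}.
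\]
We conclude that $\gamma'_m(u)$ is $2$-integral. Modulo $2$, it is the sum of the results of the following insertions in $u$:
\begin{itemize}
\item[(i)] $\Theta_1$ immediately before or after a letter $c_0$, or at the right end;
\item[(ii)] $\Theta_0$ immediately before or after a letter $c_1$.
\end{itemize}

\noindent
Step 2: \emph{Leading words.}

Write a word $w$ as $pq$, where $p$ is its longest prefix without the letter $c_0$. Let $a(w)$ be the number of letters $c_1$ in $p$, and $b(w)$ the number of consecutive letters $d$ at the end of $p$. Call $(a(w),b(w))$ the \emph{type} of $w$, and order types lexicographically. With $u=pq$ decomposed in this way, define
\[
L(m,u)=\begin{cases}d^{m-1}c_0\,d\,u&\text{if $m$ is odd},\\ p\,d\,c_1d^{m-1}q&\text{if $m$ is even}.\end{cases}
\]
This word is even and convergent, and it is reduced if $u$ is. We claim that, modulo $2$, $\gamma'_m(u)$ is $L(m,u)$ plus words of strictly smaller type.

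For odd $m$, the term of index $i$ in \eqref{oddm} has type $(0,i)$. The largest index is $m-1$, and its coefficient $m$ is odd.

For even $m$, exactly one insertion (i) takes place between $p$ and $q$. It gives words of type $(a(u)+1,m-i)$. The largest of these is $L(m,u)$, obtained for $i=1$ with coefficient $1$. Every other insertion (i) takes place to the right of the first $c_0$ of $u$, and leaves $a$ unchanged. An insertion (ii) cannot increase $a$. This proves the claim.

\medskip\noindent
Step 3: \emph{Injectivity.}

The word $w=L(m,u)$ determines $m=b(w)+1$. It then determines $u$. For odd $m$, delete the prefix $d^{m-1}c_0d$. For even $m$, delete the factor $dc_1d^{m-1}$ which ends the longest prefix without $c_0$. So $L$ is injective.

By Step 2, the square matrix of the coefficients of the words $L(m',u')$ in the elements $\gamma'_m(u)$, ordered by type, is unitriangular modulo $2$. Its determinant is therefore non-zero, and $\Gamma^0$ is injective.

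\medskip\noindent
Step 4: \emph{The image for $N=M_{\rm red}$.}

The image lies in positive level. By counting dimensions, it suffices to show that every even reduced word $w$ of positive level is some $L(m,u)$ with $u$ reduced. Put $b=b(w)$.

If $a(w)=0$, then $w=d^bc_0w'$ with $b$ even. The word $w'$ is non-empty and begins neither with $c_0$ nor with $c_1$. So $w'=du$ with $u$ odd and reduced, and $w=L(b+1,u)$.

If $a(w)>0$, then $w=p'c_1d^bq$, where $p'$ contains no $c_0$, and $q$ is empty or begins with $c_0$. The word $q$ is even, so $b$ is odd and $p'$ is odd. As $w$ is reduced, $p'$ does not end in $c_1$. Hence $p'=pd$ with $p$ even. The word $p$ does not end in $c_1$, since $dc_1d^bq$ is even. So $u=pq$ is even and reduced, and $w=L(b+1,u)$.\qed

\subsection{Odd words, modulo $3$}

\begin{prop}\label{three}
The image of the map
\[
\Gamma^1:\bigoplus_{m\geqslant0}M^{m+1}\longrightarrow M^1,\qquad(u_m)\longmapsto\sum_m\gamma_m(u_m),
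\]
is the span of the odd convergent words of positive level. The part of $\Gamma^1$ with values in weight $k\geqslant1$ is injective for odd $k$, and has a kernel of dimension $1$ for even $k$.
\end{prop}

We first work in $A/J$. An odd allowed word of positive level can be written in exactly one of the forms
\begin{equation}\label{oddwords}
d^mc_1u\quad(m\text{ even},\ u\text{ odd}),\qquad d^mc_0u\quad(m\text{ odd},\ u\text{ even}),
\end{equation}
with $u$ allowed. For each such word we construct a $3$-integral combination of values of the $\gamma_j$ which, modulo $3$, is that word plus words beginning with fewer letters $d$.

For even $m$, both $\lambda_m$ and $\mu_m$ are $0$ modulo $3$. So $\gamma_m(u)\equiv\ad_d^m(c_1)u$ has the required form.

Let $m$ be odd and $u$ even. Define integers $\tau_n$ by $\tanh t=\sum\tau_nt^n/n!$. We claim that, in $A/J$,
\begin{equation}\label{tanh}
\ad_d^m(c_1)u+\sum_{\substack{0\leqslant j<m\\ j\ \rm even}}\binom mj\tau_{m-j}\ad_d^j(c_1)\,d^{m-j}u=0 .
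\end{equation}
Indeed, write $x^iy^l$ for the word $d^ic_1d^lu$, which is allowed exactly when $l$ is odd. The first term of \eqref{tanh} is the coefficient of $t^m/m!$ in $-\cosh(tx)\sinh(ty)$. For even $j$, the element $\ad_d^j(c_1)d^{m-j}u$ is $y^{m-j}$ times the coefficient of $t^j/j!$ in $\cosh(tx)\cosh(ty)$. So \eqref{tanh} follows from $\sinh(ty)=\tanh(ty)\cosh(ty)$.

By \eqref{gamma} and \eqref{tanh}, and because $\lambda_0=\mu_0=\mu_m=0$, the element
\[
-\frac1{\lambda_m}\Bigl(\gamma_m(u)+\sum_{\substack{0\leqslant j<m\\ j\ \rm even}}\binom mj\tau_{m-j}\,\gamma_j(d^{m-j}u)\Bigr)
\]
is equal to
\[
\ad_d^m(c_0)u+\sum_{\substack{2\leqslant j<m\\ j\ \rm even}}\binom mj\tau_{m-j}
\Bigl(\frac{\lambda_j}{\lambda_m}\ad_d^j(c_0)\,d^{m-j}u-\frac{\mu_j}{\lambda_m}\,d^{m-j}\bigl(\Delta_j(u)+uQ_j\bigr)\Bigr).
\]
We have $v_3\binom mj\geqslant v_3(m)-v_3(j)$. With \eqref{vl} and \eqref{vm} this gives
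\[
v_3\Bigl(\binom mj\frac{\lambda_j}{\lambda_m}\Bigr)\geqslant0,\qquad
v_3\Bigl(\binom mj\frac{\mu_j}{\lambda_m}\Bigr)\geqslant j-v_3(j)-1\geqslant1 .
\]
So the element is $3$-integral. Modulo $3$, it is $d^mc_0u$ plus words beginning with $d^ic_0$ for some $i<m$. This completes the construction.

The matrix of these elements is unitriangular modulo $3$. Hence they span the same $\Q$-vector space as the words \eqref{oddwords}. Passing to the quotient $M$, we get the first assertion.

The source of $\Gamma^1$ has a basis indexed by the pairs $(m,u)$ of \eqref{oddwords} with $u$ convergent. The corresponding word \eqref{oddwords} is convergent unless $m$ is odd and $u$ is empty. This excludes one pair in each even weight and none in odd weight. The second assertion follows by comparing dimensions.\qed

\subsection{Consequences for the derivations}

\begin{prop}\label{dual}
Let $k\geqslant1$ and $s\geqslant0$.

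{\rm a)} For $X=V$ and for $X=R$, the following map is surjective:
\[
(\partial_m)_{m\geqslant1}:F_sX^0_k\longrightarrow\bigoplus_{m\geqslant1}F_{s-1}X^m_{k-m-1}.
\]

{\rm b)} Let $v$ be a non-zero element of $R^0_k$ or of $R^1_k$, and suppose that the largest level of a word of $v$ is $s\geqslant1$. Then for some $m$ we have $\partial_mv\neq0$, and the largest level of a word of $\partial_mv$ is $s-1$.

{\rm c)} The map $(\partial_m)_{m\geqslant0}:V^1_k\to\bigoplus_{m\geqslant0}V^{m+1}_{k-m-1}$ is surjective for odd $k$. For even $k$, its cokernel has dimension at most $1$.
\end{prop}

The derivation $\partial_m$ maps $F_s$ to $F_{s-1}$, and the map it induces on the graded pieces is the transpose of $\gamma_m$. The injectivity of $\Gamma^0$ gives surjectivity in each level, hence a) by induction on $s$. The descriptions of the images of $\Gamma^0$ and $\Gamma^1$ give injectivity in each positive level, on $R^0$ and on $V^1\supset R^1$ respectively. This is b). In c), the dimension of the cokernel is at most that of the cokernel of the graded map, which is dual to the kernel of $\Gamma^1$.\qed

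\section{Expressing multiple zeta values by reduced sums}

\subsection{Existence of the expansion}\label{exist}

\begin{thm}\label{main}
Let $x\in\ZZ_k$ have unipotency degree $\leqslant s$. Then $x$ is a $\Q$-linear combination of the $\sigma^\mm(\bb)$, where $\bb$ runs over the reduced compositions of weight $k$ with at most $s$ odd entries.
\end{thm}

By Section \ref{words}, we must show that $x\in I^\mm(F_sR^0_k)$. We argue by induction on $k$, the case $k=0$ being clear.

For even $m\geqslant2$, the element $\partial_mx$ lies in $\ZZ_{k-m-1}$. It has unipotency degree $\leqslant s-1$, and it is zero if $s=0$. So $\partial_mx=I^\mm(v_m)$ for some $v_m\in F_{s-1}R^0_{k-m-1}$. For odd $m$ we have $\partial_mx=0$ by Lemma \ref{mzv}, and we put $v_m=0$.

By Proposition \ref{dual} a), there is $v\in F_sR^0_k$ with $\partial_mv=v_m$ for all $m\geqslant1$. Then $x-I^\mm(v)$ is killed by these $\partial_m$. It is also killed by $\partial_0$ and $\partial_*$, by Lemma \ref{mzv} and \eqref{facts}. Hence (P1) gives
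\[
x-I^\mm(v)=q\,((2\pi i)^\mm)^k,\qquad q\in\Q .
\]
The period of the left-hand side is real, so $q=0$ when $k$ is odd. When $k$ is even, the right-hand side is a rational multiple of $I^\mm(d^k)$, and $d^k\in F_0R^0_k$.\qed

\medskip
Applying Lemma \ref{mzv} and the period map, we obtain the result announced in the Introduction.

\begin{cor}\label{real}
Let $\ba$ be admissible of weight $k$, depth $r$ and height $h$. Then $\zeta(\ba)$ is a $\Q$-linear combination of sums $\sigma(\bb)$, where $\bb$ is admissible of weight $k$, has entries in $\{1,2,3\}$, has no two consecutive entries equal to $1$, and has at most $\min(r,k-r,k-2h)$ odd entries.
\end{cor}

If the entries of $\ba$ lie in $\{2,3\}$ and $s$ of them are equal to $3$, then $k-2h=s$. Hence:

\begin{cor}
Conjecture {\rm1} of \cite{A} holds in all weights and for all $s$.
\end{cor}

\emph{Remark.} Multiplication by $\zeta^\mm(2)$ does not increase the unipotency degree. So Corollary \ref{real} also holds for $\pi^{2j}\zeta(\ba)$, in weight $k+2j$, with the same bound on the odd entries.

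\subsection{Uniqueness of the motivic expansion}\label{unique}

\begin{thm}\label{indep}
The $\sigma^\mm(\bb)$, with $\bb$ reduced, are linearly independent over $\Q$. The unipotency degree of a non-zero combination $\sum q_\bb\,\sigma^\mm(\bb)$ of them is the largest number of odd entries of a composition $\bb$ with $q_\bb\neq0$.
\end{thm}

We may work in a fixed weight $k$. Let $v$ be a non-zero element of $R^0_k$ or of $R^1_k$, and let $s$ be the largest level of its words. Applying Proposition \ref{dual} b) $s$ times, we find a product of $s$ derivations which sends $v$ to a non-zero multiple of a word $d^j$. Since $I^\mm(d^j)\neq0$, the element $I^\mm(v)$ is non-zero and has unipotency degree at least $s$. Every product of $s+1$ derivations kills $F_sV$, so the degree is exactly $s$.\qed

\medskip
The last sentence of the proof applies to all convergent words. So no motivic expansion of $x\in\ZZ$ with entries in $\{1,2,3\}$ has a smaller maximal number of odd entries than the reduced one.

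The proof also shows that $I^\mm$ is injective on $R^1$. From this we deduce, for reduced expansions, a proportionality observed in \cite[Section 4.3]{A}.

\begin{cor}\label{ratio}
Let $\sum q_\bb\,\sigma^\mm(\bb)$ be the reduced expansion of an element of $\ZZ$, and put $q_\bb=0$ if $\bb$ is not reduced. Then $3q_{(3,\bc)}=2q_{(2,1,\bc)}$ for every composition $\bc$.
\end{cor}

Write the element as $I^\mm(v)$ with $v\in R^0$. Then $I^\mm(\partial_1v)=0$ by Lemma \ref{mzv}, so $\partial_1v=0$. The Lie polynomial $\psi_\rho(g_1)$ is odd of degree $2$, hence of level exactly $1$, hence equal to $P_1$. For $u=w(1,\bc)$ we therefore have, in $M$,
\[
g_1(u)=dc_1u+\tfrac32c_0du=w(2,1,\bc)+\tfrac32w(3,\bc).
\]
This element pairs to zero with $v$. The two words have the same level, and the depths of the two compositions differ by $1$. The corollary follows from the definition of $\sigma^\mm$.\qed

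\subsection{Examples}\label{examples}

\subsubsection*{a) Weight 3}

We have $\lambda_2=3/4$ and $\mu_2=9/4$, so $\gamma_2(1)=\frac32w(3)+\frac{11}8w(2,1)$ in $M$. The element $v=-4w(3)+6w(2,1)$ satisfies $\partial_1v=0$ and $\partial_2v=9/4=\partial_2\zeta^\mm(3)$. Thus
\begin{equation}\label{z3}
\zeta^\mm(3)=2\sigma^\mm(3)+3\sigma^\mm(2,1),
\end{equation}
which lifts the formula for $\zeta(3)$ in \cite{A}.

\subsubsection*{b) Weight 6}

Write $\zeta^\mm(3)^2=I^\mm(v)$ with $v\in F_2R^0_6$, and let $v_\bb$ be the coefficient of $w(\bb)$ in $v$. The conditions $\partial_1v=\partial_3v=0$ read
\[
v_{312}=0,\quad 3v_{33}+2v_{213}=0,\quad 3v_{321}+2v_{2121}=0,\quad 3v_{321}+9v_{231}+8v_{2121}=0 .
\]
The condition $\partial_2v=-18w(3)+27w(2,1)$ reads
\[
12v_{33}+11v_{213}+27v_{321}-27v_{312}=-144,\qquad 11v_{2121}-6v_{321}+21v_{231}-9v_{213}=216 .
\]
Solving this system, we find that, modulo $\Q\,\sigma^\mm(2,2,2)$,
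\begin{equation}\label{z33}
\begin{aligned}
53\,\zeta^\mm(3)^2\equiv{}&208\,\sigma^\mm(3,3)+312\,\sigma^\mm(2,1,3)+36\,\sigma^\mm(3,2,1)\\
&+54\,\sigma^\mm(2,1,2,1)+36\,\sigma^\mm(2,3,1).
\end{aligned}
\end{equation}

\emph{Remark.} By Theorem \ref{indep}, these examples show that Theorem \ref{main} is sharp in three further respects.
\begin{itemize}
\item A set of entries that suffices for all motivic multiple zeta values must contain $2$ (by weight $2$), and $1$ and $3$ (by \eqref{z3}).
\item Each of the four blocks is needed: $(2)$ in weight $2$, $(3)$ and $(2,1)$ in \eqref{z3}, and $(3,1)$ in \eqref{z33}.
\item The coefficients cannot always be integers, by \eqref{z33}.
\end{itemize}

\section{Linear relations between multiple Ap\'ery-like sums}\label{relations}

\subsection{The dimension in weight $k$}

Let $s_k$ be the dimension of the $\Q$-span of the $\sigma^\mm(\bb)$, where $\bb$ runs over all admissible compositions of weight $k$.

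\begin{thm}\label{dim}
There are integers $e_k\in\{0,1\}$, for even $k\geqslant6$, such that
\[
\sum_{k\geqslant0}s_kt^k=\frac{1-t-t^4-t^6-\sum_{k\geqslant6,\ k\ \rm even}e_k\,t^{k+2}}{1-t-t^2-t^3}.
\]
\end{thm}

Put $S^\varepsilon_k=I^\mm(V^\varepsilon_k)$ and $s^\varepsilon_k=\dim S^\varepsilon_k$, so that $s_k=s^0_k$. Consider the maps
\[
(\partial_m)_{m\geqslant1}:S^0_k\to\bigoplus_{m\geqslant1}S^m_{k-m-1},\qquad
(\partial_m)_{m\geqslant0}:S^1_k\to\bigoplus_{m\geqslant0}S^{m+1}_{k-m-1}.
\]
By \eqref{facts} and (P1), their kernels lie in $\Q\,I^\mm(d^k)$. The periods of $S^0_k$ are real and those of $S^1_k$ are purely imaginary. So the kernel in $S^\varepsilon_k$ has dimension $1$ if $k\equiv\varepsilon\pmod2$, and is zero otherwise.

By Proposition \ref{dual} a), the first map is surjective. Let $e_k$ be the dimension of the cokernel of the second. By Proposition \ref{dual} c), $e_k\leqslant1$, and $e_k=0$ unless $k$ is even and positive.

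Let $H^\varepsilon=\sum s^\varepsilon_kt^k$ and $E=\sum e_kt^k$. Counting dimensions gives
\begin{equation}\label{system}
H^0=\frac{1+t^3H^0+t^2H^1}{1-t^2},\qquad H^1=\frac{t+tH^1+t^2H^0}{1-t^2}-E .
\end{equation}
We eliminate $H^1$, using the identity
\[
(1-t^2-t^3)(1-t-t^2)-t^4=(1-t^2)(1-t-t^2-t^3),
\]
and obtain
\[
H^0=\frac{1-t-t^2E}{1-t-t^2-t^3}.
\]

It remains to show that $e_2=e_4=1$. By \eqref{system}, $s^1_2=2-e_2$. Since $\dim V^1_2=1$, we have $e_2=1$. Then \eqref{system} gives $s^1_3=2$ and
\[
s^1_4=s^1_3+s^0_2+s^1_1+s^0_0-e_4=5-e_4 .
\]
Since $\dim V^1_4=4$, we have $e_4=1$.\qed

\begin{cor}\label{bounds}
With $U_k$ defined by \eqref{U}, we have $s_k=U_k$ for $k\leqslant7$, and
\[
\tfrac{24}{25}\,U_k\leqslant s_k\leqslant U_k\qquad\text{for all }k .
\]
The real numbers $\sigma(\bb)$, with $\bb$ admissible of weight $k$, span a $\Q$-vector space of dimension at most $U_k$. Here $U_k=O(\theta^k)$, where $\theta=1.839\ldots$ is the real root of $\theta^3=\theta^2+\theta+1$.
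\end{cor}

The series $1/(1-t-t^2-t^3)$ has non-negative coefficients. So $U_k-f_k\leqslant s_k\leqslant U_k$, where
\[
\sum_kf_kt^k=\frac{t^8}{(1-t^2)(1-t-t^2-t^3)}=t^8+t^9+3t^{10}+5t^{11}+\cdots .
\]
We have $U_8=28$, $U_9=51$, $U_{10}=94$ and $U_{11}=173$. Hence $f_8\leqslant U_8/25$, and $f_k+\frac12\leqslant U_k/25$ for $k=9,10,11$. The latter inequality extends by induction to all $k\geqslant12$, because then
\[
U_k=U_{k-1}+U_{k-2}+U_{k-3},\qquad f_k\leqslant f_{k-1}+f_{k-2}+f_{k-3}+1 .
\]
The assertion on real numbers follows by taking periods.\qed

\subsection{Small weights, and what remains open}

The following table compares the number of admissible sums with our two bounds for $s_k$.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
k&2&3&4&5&6&7&8&9&10&11&12\\\hline
2^{k-2}&1&2&4&8&16&32&64&128&256&512&1024\\\hline
U_k&1&2&2&5&8&15&28&51&94&173&318\\\hline
U_k-f_k&1&2&2&5&8&15&27&50&91&168&308\\\hline
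\end{array}
\]
The values $s_4=2$ and $s_5=5$ agree with the two relations in weight $4$ and the three relations in weight $5$ found in \cite[Section 3.3]{A}.

\medskip
\emph{Remarks.} 1) We have not determined the numbers $e_k$ for even $k\geqslant6$. They are all that is missing for an exact formula for $s_k$.

2) Theorem \ref{indep}, the sharpness statements of Sections \ref{unique} and \ref{examples}, and the lower bound in Corollary \ref{bounds} concern motivic periods. They would carry over to real numbers if the period map is injective, as is conjectured. Corollary \ref{real} and the upper bound $U_k$ hold for the real numbers unconditionally.

\end{document}
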